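\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{deft}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb G}
\newcommand{\hG}{\widehat{\mathbb G}}
\newcommand{\br}{\mathbb R}
\newcommand{\sH}{\mathsf H}
\newcommand{\sK}{\mathsf K}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\mc}{\mathcal}
\newcommand{\hJ}{\hat J}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[The Haagerup property and proper cocycles]{The Haagerup property and proper cocycles for locally compact quantum groups}
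\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A second countable locally compact quantum group is shown to have the Haagerup property precisely when it admits a proper cocycle, and precisely when it admits a proper operator of negative type. Both objects are unbounded operators on a domain compatible with the coproduct and the antipode; for groups and for discrete quantum groups every cocycle has such a domain. The cocycle is not assumed to be real, and the quantum group is not assumed to be regular, unimodular or coamenable. This removes discreteness from a theorem of Daws, Fima, Skalski and White. We also extend their von Neumann algebraic characterisation from unimodular discrete quantum groups to those monoidally equivalent to a unimodular one, with the linking algebra in place of the group von Neumann algebra.
\end{abstract}

\maketitle

A second countable locally compact group has the Haagerup property if it has a mixing unitary representation with almost invariant vectors. Much of the use of this property rests on two reformulations in terms of unbounded functions (\cite{AW,BCV,book}):
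\begin{itemize}
\item the group carries a proper continuous function of negative type;
\item the group carries a proper continuous cocycle with values in a Hilbert space.
\end{itemize}

Daws, Fima, Skalski and White \cite{DFSW} defined the Haagerup property for every locally compact quantum group $\G$. Their main theorem concerns \emph{discrete} $\G$. It characterises the property by the existence of a convolution semigroup vanishing at infinity, of a symmetric proper generating functional, or of a proper real cocycle. If $\G$ is also \emph{unimodular}, a further equivalent condition is the Haagerup approximation property of $L^\infty(\hG)$.

Das, Franz, Kula and Skalski \cite[Theorem 3.6]{DFKS} later showed that for discrete $\G$ the cocycle need not be real. In the locally compact case, Skalski and Viselter \cite{SV1} identified symmetric convolution semigroups with translation invariant completely Dirichlet forms, and characterised the Haagerup property by such semigroups. They stress that the approach through cocycles depends on an algebraic structure which a general quantum group lacks. In \cite{SV2} they pass from a semigroup to a cocycle, and, under technical hypotheses, from a conditionally positive functional to a semigroup. Wirth \cite{Wirth} obtains Markov semigroups from derivations which are covariant for the modular group. What a cocycle characterisation of the Haagerup property needs is a passage from a cocycle to a semigroup without such covariance. We provide this passage, and obtain the following result, proved as Theorem \ref{main}. The terminology is fixed in Sections \ref{sec:not} and \ref{sec:dom}.

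\begin{thmA}
For a second countable locally compact quantum group $\G$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\G$ has the Haagerup property;
\item[(ii)] there is a convolution semigroup of states $(\mu_t)_{t\geq0}$ on $C_0^u(\hG)$ whose Fourier transforms belong to $C_0(\G)$ for $t>0$ and converge strictly to $1$ as $t\to0^+$;
\item[(iii)] $\G$ admits a proper operator of negative type;
\item[(iv)] $\G$ admits a proper cocycle.
\end{enumerate}
\end{thmA}

The main new implication is (iv)$\Rightarrow$(i). The equivalence of (i) and (ii) is a variant of the result of \cite{SV1}, where twisted Fourier transforms are used; we include it because it comes out of the same construction as (i)$\Rightarrow$(iv). The role of the Hopf algebra $\Pol(\hG)$ is taken by what we call an \emph{admissible domain}, which may depend on the cocycle. Every continuous cocycle on a group, and every cocycle on a discrete quantum group, has such a domain. So (iv)$\Rightarrow$(i) contains the corresponding results of \cite{BCV}, \cite{DFSW} and \cite{DFKS}.

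The symmetry imposed in \cite{DFSW} cannot be kept. It entails invariance under the scaling group $(\tau_t)$, and the quantum $az+b$ group has the Haagerup property but no invariant proper operator at all (Example \ref{azb}). In particular one cannot average a cocycle $b$ with an invariant mean. We show instead that
\[
L=\int_\br \tau_t\big(b^*b+R(b^*b)\big)\,\frac{dt}{\cosh 2\pi t}
\]
is of negative type, where $R$ is the unitary antipode. The kernel is borrowed from Park's construction of Dirichlet forms \cite{Park}; a closely related transform is used by Vernooij and Wirth \cite{VW}.

The von Neumann algebraic condition cannot be added to Theorem A, as it holds for $SL(3,\br)$. Okayasu, Ozawa and Tomatsu \cite{OOT} showed that it can be added when $\G$ is strongly inner amenable. Our second result, proved as Theorem \ref{link}, relaxes unimodularity in another way, by changing the algebra. The case $\G'=\G$ is the result of \cite{DFSW}.

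\begin{thmB}
Let $\G$ and $\G'$ be discrete quantum groups with monoidally equivalent duals, and suppose that $\G'$ is unimodular. Then $\G$ has the Haagerup property if and only if the linking von Neumann algebra has the Haagerup approximation property.
\end{thmB}

The paper is organised as follows. Section \ref{sec:not} collects notation and known facts. Section \ref{sec:dom} introduces admissible domains, cocycles and operators of negative type. Section \ref{sec:sch} leads from a cocycle to a convolution semigroup. Theorem A is proved in Section \ref{sec:main}, and Theorem B in Section \ref{sec:link}, which is independent of Sections \ref{sec:dom}--\ref{sec:main}.

\section{Notation and preliminary facts}\label{sec:not}

Inner products are linear in the first variable, $\omega_{\xi,\eta}(x)=(x\xi|\eta)$, and $\odot$ is the algebraic tensor product. Throughout, $\G$ is a locally compact quantum group in the sense of \cite{KV,KV2} with $C_0(\G)$ separable. We write $\sH=L^2(\G)$ and $M=L^\infty(\G)$. A \emph{representation} on a Hilbert space $\sK$ is a unitary $U\in M\,\overline\ot\,\mc B(\sK)$ with $(\Delta\ot\id)(U)=U_{13}U_{23}$. It is \emph{mixing} if its coefficients lie in $C_0(\G)$, and $\G$ has the \emph{Haagerup property} if some mixing representation has almost invariant vectors. Results of \cite{DFSW} are numbered as in the version whose introduction carries no section number.

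\subsection{The antipode}
The multiplicative unitary $W$ is a representation on $\sH$, and $\Delta(x)=W^*(1\ot x)W$. The antipode is $S=R\tau_{-i/2}$. The scaling group preserves the coproduct, and $R$ reverses it. By \cite{KV,KV2} there are an injective positive self-adjoint operator $P$ and an antiunitary involution $\hJ$ on $\sH$ such that
\[
\tau_t(x)=P^{it}xP^{-it},\qquad R(x)=\hJ x^*\hJ,\qquad \hJ P^{it}=P^{it}\hJ,
\]
and such that $W$ commutes with $P^{it}\ot P^{it}$. Consequently, for $x\in\Dom S$, $\xi\in\Dom P^{-1/2}$ and $\eta\in\Dom P^{1/2}$,
\begin{equation}\label{Sform}
(S(x)\xi|\eta)=(x\hJ P^{1/2}\eta\,|\,\hJ P^{-1/2}\xi).
\end{equation}
As $\eta$ is arbitrary, this shows that $S(x)\xi\in\Dom P^{-1/2}$ and
\begin{equation}\label{Sop}
\hJ P^{-1/2}S(x)\xi=x^*\hJ P^{-1/2}\xi.
\end{equation}
The coefficients of any representation $U$ belong to $\Dom S$, and (\cite{Wor96}, \cite{Ku})
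\begin{equation}\label{Srep}
S\big((\id\ot\omega)(U)\big)=(\id\ot\omega)(U^*).
\end{equation}
For $\omega\in\mc B(\sH)_*$ put $\omega^\dagger(x)=\overline{\omega(\hJ x\hJ)}$ and $\omega^*(x)=\overline{\omega(x^*)}$. Thus $\omega_{\xi,\eta}^\dagger=\omega_{\hJ\xi,\hJ\eta}$ and $\omega_{\xi,\eta}^*=\omega_{\eta,\xi}$. Since $R$ reverses the coproduct, $\dagger$ induces an isometric involution on the Banach algebra $L^1(\G)$.

\subsection{Positive definite elements}
Let $L^1_\sharp(\G)$ consist of those $\omega\in L^1(\G)$ for which $x\mapsto\overline{\omega(S(x)^*)}$ extends to an element $\omega^\sharp$ of $L^1(\G)$. Let $\mathbb W$ be the universal representation, a multiplier of $C_0(\G)\ot C_0^u(\hG)$. By \cite{Ku}, the map $\omega\mapsto(\omega\ot\id)(\mathbb W)$ identifies $C_0^u(\hG)$ with the enveloping $C^*$-algebra of $(L^1_\sharp(\G),\sharp)$.

The \emph{Fourier transform} of $\mu\in C_0^u(\hG)^*$ is the multiplier $\F\mu=(\id\ot\mu)(\mathbb W)$ of $C_0(\G)$. The map $\F$ is injective and contractive, sends the counit to $1$, and turns convolution into multiplication (in reverse order). On bounded sets it is a homeomorphism for the weak$^*$ topologies. We call $\F\mu$ \emph{normalised positive definite} when $\mu$ is a state. Such elements are stable under products, under convex combinations, and under averaging over $(\tau_t)$ against a probability density.

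\subsection{Proper operators}
Let $A$ be positive and self-adjoint, and let $\omega=\sum_k\omega_{\xi_k,\eta_k}$ be a finite sum with $\xi_k,\eta_k\in\Dom A^{1/2}$. We write
\begin{equation}\label{trunc}
\omega(A)=\sum_k(A^{1/2}\xi_k|A^{1/2}\eta_k)=\lim_{n\to\infty}\omega(\min(A,n)).
\end{equation}
If $A$ is affiliated with $M$, we put $\Delta(A)=W^*(1\ot A)W$.

\begin{deft}
Let $\mc R$ be the norm closed right ideal of $M$ generated by $C_0(\G)$. A positive self-adjoint operator $A$ affiliated with $M$ is \emph{proper} if $(1+A)^{-1}\in\mc R$.
\end{deft}

This holds in particular if $(1+A)^{-1}\in C_0(\G)$. For continuous functions on a group, and for discrete quantum groups, it is the usual notion. Fix a sequence $(e_n)$ of positive contractions forming an approximate identity of $C_0(\G)$. An element $x\in M$ lies in $\mc R$ exactly when $\|(1-e_n)x\|\to0$.

\begin{lem}\label{ideal}
Let $y\in\mc R$.
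\begin{enumerate}
\item If $x\in M$ and $0\leq x\leq y$, then $x\in\mc R$.
\item If $g\in L^1(\br)$, then $\int g(t)\tau_t(y)\,dt\in\mc R$.
\item If $y$ is a multiplier of $C_0(\G)$, then $y\in C_0(\G)$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), use $\|(1-e_n)x\|^2\leq\|x\|\,\|(1-e_n)y(1-e_n)\|$. For (2), note that $\tau_t(\mc R)=\mc R$ and apply dominated convergence to $\int|g(t)|\,\|(1-e_n)\tau_t(y)\|\,dt$. In (3), $y$ is the norm limit of $e_ny\in C_0(\G)$.
\end{proof}

\section{Cocycles and operators of negative type}\label{sec:dom}

Let $\ell\geq1$ be a self-adjoint operator affiliated with $M$. We regard
\[
\D=\Dom\ell\qquad\text{and}\qquad \D^{(2)}=\Dom\Delta(\ell)=W^*(\sH\ot\D)
\]
as Hilbert spaces, with norms $\|\ell\xi\|$ and $\|\Delta(\ell)\Xi\|$.

\begin{deft}
The space $\D$ is an \emph{admissible domain} if
\begin{enumerate}
\item[(D1)] $\D$ is invariant under $\hJ$ and under each $P^{it}$, and $\|P^{it}\|_{\mc B(\D)}\leq Ce^{\gamma|t|}$ for some $C$ and some $\gamma<\pi$;
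\item[(D2)] $\D\odot\D$ is a dense subspace of $\D^{(2)}$.
\end{enumerate}
\end{deft}

Let $\D$ be admissible. By the closed graph theorem and uniform boundedness, $\hJ$ is bounded on $\D$, and the tensor product $\D\times\D\to\D^{(2)}$ is jointly continuous. The group $(P^{it})$ is locally bounded on $\D$ and continuous on $\sH$. It is therefore weakly, and hence strongly, continuous on $\D$. Let $\D_0$ be the space of entire vectors for this group on $\D$. It is dense in $\D$, and invariant under $\hJ$ and all complex powers of $P$. Finally, let
\[
\mc A=\operatorname{span}\{\omega_{\xi,\eta}:\xi,\eta\in\D\},\qquad
\mc A_0=\operatorname{span}\{\omega_{\xi,\eta}:\xi,\eta\in\D_0\},
\]
both viewed as subspaces of $\mc B(\sH)_*$.

\begin{deft}\label{cocycle}
Let $U$ be a representation of $\G$ on $\sK$. A \emph{cocycle} for $U$ is a linear map $b:\D\to\sH\ot\sK$, defined on some admissible domain $\D$, such that
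\begin{enumerate}
\item $by=(y\ot1)b$ on $\D$ for all $y\in M'$;
\item $\Dom b^*$ contains $\D\odot\sK_0$ for some dense subspace $\sK_0\subseteq\sK$;
\item on $\D\odot\D$ we have
\begin{equation}\label{coc}
\Delta(b)=b_{13}+U_{13}b_{23},\qquad\text{where }\Delta(b)=W_{12}^*(1\ot b)W.
\end{equation}
\end{enumerate}
The cocycle is \emph{proper} if $|b|^2=b^*\bar b$ is proper.
\end{deft}

Here $b^*$ and the closure $\bar b$ refer to $b$ as an operator on $\sH$. Condition (2) makes $b$ closable, and so bounded on the Hilbert space $\D$. Hence $\Delta(b)$ is a bounded map $\D^{(2)}\to\sH\ot\sH\ot\sK$. By (1), $|b|^2$ is affiliated with $M$.

\begin{exam}
Let $b:G\to\sK$ be a continuous cocycle on a locally compact group. The function $\ell(g)=1+\|b(g)\|$ is symmetric, submultiplicative and locally bounded, and $P=1$. So $\Dom\ell$ is admissible, and multiplication by $b$ is a cocycle in the above sense.
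\end{exam}

\begin{exam}
Let $\G$ be discrete, and let $c:\Pol(\hG)\to\sK$ be any cocycle in the sense of \cite{DFSW}. Then $b=(\id\ot c)(\mathbb W)$ is a family of matrices $(b^\alpha)_{\alpha\in\Irr\hG}$ which satisfies \eqref{coc} blockwise. The matrices $c^\alpha$ of \cite{DFSW} are the blocks of $(\id\ot c)(\mathbb W^*)=-U^*b$, so the two notions of properness agree. Let $\ell$ be the central element with entries $1+\|b^\alpha\|+\|b^{\bar\alpha}\|$. It commutes with $P^{it}$ and $\hJ$, and $\Delta(\ell)\leq\ell\ot\ell$ by \eqref{coc}. As the finitely supported vectors form a core for $\Delta(\ell)$, the domain of $\ell$ is admissible, and $b$ is a cocycle on it.
\end{exam}

\begin{rem}
Suppose that $b$ is closed and $\ell=(1+b^*b)^{1/2}$. Then (D2) and \eqref{coc} together say that $\Delta(b)$ is the closure of $b_{13}+U_{13}b_{23}$, which is the usual reading of such an identity for unbounded operators. Condition (D1) holds trivially if $b^*b$ is invariant under $R$ and the scaling group.
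\end{rem}

For a positive self-adjoint operator $A$ affiliated with $M$, with $\D\subseteq\Dom A^{1/2}$, we have $\D^{(2)}\subseteq\Dom\Delta(A)^{1/2}$, and both inclusions are continuous. So we may define
\[
\Gamma_A(\omega)=\omega^\dagger(A)\,\omega(1)+\omega^\dagger(1)\,\omega(A)-(\omega^\dagger\ot\omega)(\Delta(A))\qquad(\omega\in\mc A).
\]

\begin{deft}
A positive self-adjoint operator $L$ affiliated with $M$ is \emph{of negative type} if $\hJ L\hJ=L$, and there is an admissible domain $\D$ which is a core for $L^{1/2}$ and for which $\Gamma_L(\omega)\geq0$ for all $\omega\in\mc A$.
\end{deft}

For a symmetric function $L$ on a group, the last condition says that $L(g)+L(h)-L(g^{-1}h)$ is a positive definite kernel.

\section{From cocycles to convolution semigroups}\label{sec:sch}

\subsection{The operator of negative type associated with a cocycle}
Fix a cocycle $b:\D\to\sH\ot\sK$ for a representation $U$. We first prove the quantum form of the identity $b(g^{-1})=-U_g^*b(g)$. The argument is an unbounded version of Woronowicz's proof of \eqref{Srep} in \cite{Wor96}.

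\begin{lem}\label{antipode}
For $\xi,\eta\in\D_0$ and $h\in\sK$,
\[
(b\hJ P^{1/2}\eta\,|\,\hJ P^{-1/2}\xi\ot h)=-(U^*b\xi\,|\,\eta\ot h).
\]
\end{lem}
\begin{proof}
We may assume that $h\in\sK_0$. Fix $\eta$, $h$ and a unit vector $w\in\D_0$. Put $\eta'=\hJ P^{1/2}\eta\in\D_0$, and define a linear functional on $\Dom P^{-1/2}$ by
\[
s(\xi)=(b\eta'\,|\,\hJ P^{-1/2}\xi\ot h).
\]
We write $w^*$ for the functional $(\,\cdot\,|w)$.

Let $\xi,v\in\D_0$ and $\Xi=W^*(\xi\ot v)$. By \eqref{coc},
\[
(1\ot b)W(\eta'\ot v)=W_{12}b_{13}(\eta'\ot v)+W_{12}U_{13}(\eta'\ot bv).
\]
Take the inner product with $\hJ P^{-1/2}\xi\ot w\ot h$. By \eqref{Sform} and \eqref{Srep} for the representation $W$, the left side gives $(\Xi\,|\,\eta\ot b^*(w\ot h))$. The same formulas for the representation $W_{12}U_{13}$ show that the last term gives
\[
(U_{13}^*W_{12}^*(\xi\ot bv)\,|\,\eta\ot w\ot h)=(U_{13}^*\Delta(b)\Xi\,|\,\eta\ot w\ot h).
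\]
With $x=(\id\ot\omega_{v,w})(W)$, the remaining term gives $(b\eta'\,|\,x^*\hJ P^{-1/2}\xi\ot h)$. This is $s(S(x)\xi)$ by \eqref{Sop}, and $S(x)\xi=(1\ot w^*)\Xi$ by \eqref{Srep}. Hence
\begin{equation}\label{key}
(\Xi\,|\,\eta\ot b^*(w\ot h))=s\big((1\ot w^*)\Xi\big)+(U_{13}^*\Delta(b)\Xi\,|\,\eta\ot w\ot h)
\end{equation}
for all $\Xi$ in $\mc E_0=W^*(\D_0\odot\D_0)$.

Let $Q=P\ot P$, and give $\mc E=\D^{(2)}\cap\Dom Q^{-1/2}$ the norm $\|\Delta(\ell)\Xi\|+\|Q^{-1/2}\Xi\|$. Each term of \eqref{key} is continuous on $\mc E$. For the term involving $s$, this follows from
\[
P^{-1/2}(1\ot w^*)\Xi=\big(1\ot(P^{1/2}w)^*\big)Q^{-1/2}\Xi.
\]
We claim that $\mc E_0$ is dense in $\mc E$. As $W$ commutes with $Q^{it}$, the group $(Q^{it})$ is strongly continuous and exponentially bounded on $\D^{(2)}$ and on $\mc E$, and it preserves $\mc E_0\subseteq\mc E$. The operators $Q_n=\sqrt{n/\pi}\int e^{-nt^2}Q^{it}\,dt$ are bounded from $\D^{(2)}$ to $\mc E$, and map $\mc E_0$ into its closure in $\mc E$. Since $\mc E_0$ is dense in $\D^{(2)}$, this closure contains $Q_n\D^{(2)}$. The claim follows because $Q_n\to1$ strongly on $\mc E$.

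So \eqref{key} holds on $\mc E$. By (D2) we may take $\Xi=\xi\ot w$ with $\xi\in\D_0$. Using \eqref{coc} again we obtain
\[
(\xi|\eta)(bw|w\ot h)=s(\xi)+(U^*b\xi|\eta\ot h)+(\xi|\eta)(bw|w\ot h),
\]
which is the assertion.
\end{proof}

Let $m$ be the measure $dt/\cosh2\pi t$ on $\br$. Its total mass is $1/2$.

\begin{thm}\label{negtype}
The quadratic form
\begin{equation}\label{energy}
E(\xi)=\int_\br\big(\|bP^{-it}\xi\|^2+\|b\hJ P^{-it}\xi\|^2\big)\,dm(t)\qquad(\xi\in\D)
\end{equation}
is closable, and the positive self-adjoint operator $L$ associated with its closure is of negative type. If $b$ is proper, then so is $L$.
\end{thm}
\begin{proof}
The integral converges by (D1), as $2\gamma<2\pi$. Let $X=|b|^2$ and $\widetilde X=\hJ X\hJ$. With $X^{1/2}$ in place of $b$, formula \eqref{energy} defines a form $\sH\to[0,\infty]$ which is lower semicontinuous by Fatou's lemma. So $E$ is closable. It is invariant under $\hJ$. It is also invariant under the unitaries of $M'$, because $\hJ$ and $P^{it}$ normalise $M'$. Thus $L$ is affiliated with $M$ and $\hJ L\hJ=L$, while $\D$ is a core for $L^{1/2}$ by construction.

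We must show that $\Gamma_L(\omega)\geq0$, and by continuity we may assume that $\omega\in\mc A_0$. For $z\in\mathbb C$ define linear maps $\omega\mapsto\omega_z$ on $\mc A_0$, and $c:\mc A_0\to\sK$, by
\[
(\omega_{\xi,\eta})_z=\omega_{P^{-iz}\xi,\,P^{-i\bar z}\eta},\qquad (c(\omega_{\xi,\eta})|h)=(b\xi|\eta\ot h).
\]
The function $z\mapsto c(\omega_z)$ is entire. By (D1) it is $O(e^{\gamma|\re z|})$ on horizontal strips.

Expand a vector of $\sH\ot\D$ along an orthonormal basis of the first factor, apply \eqref{energy}, and conjugate by $W$. This shows that on $\D^{(2)}$ the form of $\Delta(L)$ is the $m$-integral of the sum of the forms of $\Delta(\tau_t(X))$ and $\Delta(\tau_t(\widetilde X))$. Next, $\Gamma_{\widetilde X}(\omega)=\overline{\Gamma_X(\omega)}$. For bounded $X$ this holds because $\omega^\dagger*\omega$ is fixed by $\dagger$, and the general case follows from \eqref{trunc}. As $\tau_t$ preserves the coproduct, we conclude that
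\begin{equation}\label{GammaL}
\Gamma_L(\omega)=2\re\int_\br\Gamma_X(\omega_t)\,dm(t).
\end{equation}

On $\D^{(2)}$ the form of $\Delta(X)$ is $(\Delta(b)\Xi|\Delta(b)\Xi')$. When we expand it by \eqref{coc}, the two diagonal terms cancel the first two terms of $\Gamma_X$. For $\omega_k=\omega_{\xi_k,\eta_k}$ with $\xi_k,\eta_k\in\D_0$, Lemma \ref{antipode} evaluates one cross term as
\[
\big(U_{13}b_{23}(\xi_1\ot\xi_2)\,\big|\,b_{13}(\eta_1\ot\eta_2)\big)
=\big(\xi_1\ot c(\omega_2)\,\big|\,U^*b\eta_1\big)
=-\big(c(\omega_2)\,\big|\,c((\omega_1^\dagger)_{-i/2})\big).
\]
The other is obtained by exchanging $\xi_k$ with $\eta_k$ and conjugating. By bilinearity,
\[
\Gamma_X(\omega)=\big(c(\omega)\,\big|\,c(\omega_{-i/2})\big)+\big(c((\omega^*)_{-i/2})\,\big|\,c(\omega^*)\big).
\]
So \eqref{GammaL} reads $\Gamma_L(\omega)=I(\omega)+I(\omega^*)$, where
\[
I(\omega)=2\re\int_\br\big(c(\omega_t)\,\big|\,c(\omega_{t-i/2})\big)\,dm(t).
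\]

The function $f(z)=(c(\omega_{z-i/4})\,|\,c(\omega_{\bar z-i/4}))$ is entire, and is $O(e^{2\gamma|\re z|})$ on horizontal strips. Integrate $f(z)/\sinh2\pi z$ around the strip $|\operatorname{Im}z|\leq1/4$. The vertical sides contribute nothing in the limit, the only pole is at $0$, and $\sinh2\pi(t\pm i/4)=\pm i\cosh2\pi t$. Hence
\[
I(\omega)=\int_\br\big(f(t+i/4)+f(t-i/4)\big)\,dm(t)=f(0)=\|c(\omega_{-i/4})\|^2\geq0,
\]
and $L$ is of negative type.

Finally, let $r=(1+X)^{-1}$, $\xi\in\sH$ and $\eta\in\D$. For each $t$,
\[
|(\xi|\eta)|\leq(\tau_t(r)\xi|\xi)^{1/2}\big(\|\eta\|^2+\|bP^{-it}\eta\|^2\big)^{1/2}.
\]
Integrating against $2m$ and applying the Cauchy--Schwarz inequality gives
\[
|(\xi|\eta)|^2\leq4\big(\|\eta\|^2+E(\eta)\big)\int_\br(\tau_t(r)\xi|\xi)\,dm(t).
\]
Since $\D$ is a core for $L^{1/2}$, this means that $(1+L)^{-1}\leq4\int\tau_t(r)\,dm(t)$. If $r\in\mc R$, then $L$ is proper by Lemma \ref{ideal}.
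\end{proof}

\subsection{A theorem of Sch\"onberg type}
The twist by $\tau_{i/4}$ in the next statement is the one used in \cite{SV1,SV2}. The proof does not use Dirichlet forms: condition (D2) reduces it to a finite-dimensional calculation.

\begin{thm}\label{schoenberg}
Let $L$ be of negative type. Then $e^{-tL}\in\Dom\tau_{i/4}$ for all $t\geq0$, and there is a weak$^*$-continuous convolution semigroup $(\mu_t)_{t\geq0}$ of contractive positive functionals on $C_0^u(\hG)$ with $\F\mu_t=\tau_{i/4}(e^{-tL})$.
\end{thm}
\begin{proof}
Fix $t>0$. We first show that
\begin{equation}\label{posdef}
(\omega^\dagger*\omega)(e^{-tL})\geq|\omega(e^{-tL})|^2\qquad(\omega\in L^1(\G)).
\end{equation}
Let $F\subseteq\D$ be a finite-dimensional $\hJ$-invariant subspace, with orthogonal projection $p_F$. Let $L_F\in\mc B(F)$ and $B_F\in\mc B(F\ot F)$ represent the restrictions of the forms of $L$ and $\Delta(L)$. Let $\mc C$ be the closed convex cone of all $Z\in\mc B(F\ot F)$ such that $(\omega^\dagger\ot\omega)(Z)\geq0$ for every $\omega\in\mc B(F)^*$. Diagonalising the sesquilinear form $(\omega,\omega')\mapsto(\omega'^\dagger\ot\omega)(Z)$, we see that $\mc C$ consists of the finite sums $\sum_k\hJ x_k\hJ\ot x_k$ with $x_k\in\mc B(F)$. So $\mc C$ is closed under products.

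By hypothesis $Z=L_F\ot1+1\ot L_F-B_F$ lies in $\mc C$. So does $T_s=e^{-sL_F}\ot e^{-sL_F}$, as $L_F$ commutes with $\hJ$. Expanding the Lie product formula gives
\begin{equation}\label{finite}
e^{-tB_F}=\lim_{n\to\infty}\big(T_{t/n}(1+tZ/n)\big)^n\in T_t+\mc C.
\end{equation}

Now let $F$ increase. For $\xi\in\sH$, the vector $(1+L_F)^{-1}p_F\xi$ is the orthogonal projection of $(1+L)^{-1}\xi$ onto $F$ for the graph inner product of $L^{1/2}$. As $\D$ is a core, $(1+L_F)^{-1}p_F\to(1+L)^{-1}$ strongly. Apply the continuous function on $[0,1]$ given by $s\mapsto e^{-t(1/s-1)}$ and $0\mapsto0$. We find that $e^{-tL_F}p_F\to e^{-tL}$ strongly. The space $\D^{(2)}$ is a core for $\Delta(L)^{1/2}$, and by (D2) so is $\D\odot\D$. The same argument therefore shows that $e^{-tB_F}(p_F\ot p_F)\to\Delta(e^{-tL})$ strongly. Thus \eqref{finite} gives \eqref{posdef} in the limit.

By \eqref{posdef}, the hermitian functional $\omega\mapsto\omega(e^{-tL})$ extends to a state on the unitisation of the Banach $*$-algebra $(L^1(\G),\dagger)$. So there are a $*$-representation $\rho$ of this algebra and a unit vector $\zeta$ with $\omega(e^{-tL})=(\rho(\omega)\zeta|\zeta)$.

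Recall from \cite{CZ} that $\tau_z$ is the adjoint of the analytic extension at $z$ of the predual group $\omega\mapsto\omega\circ\tau_s$, and that the entire elements form a core for this extension. If $\omega\in L^1_\sharp(\G)$, then $\omega^\sharp$ extends $\omega^\dagger\circ\tau_{-i/2}$. Hence $s\mapsto\omega\circ\tau_s$ extends analytically to the strip $0\leq\operatorname{Im}z\leq1/2$. Let $j(\omega)\in L^1(\G)$ be the value at $i/4$. The map $j$ is a homomorphism, and
\[
j(\omega^\sharp)=\omega^\dagger\circ\tau_{-i/4}=j(\omega)^\dagger.
\]
Therefore $\rho\circ j$ extends to a $*$-representation of $C_0^u(\hG)$. The vector $\zeta$ defines a contractive positive functional $\mu_t$ with
\[
\omega(\F\mu_t)=j(\omega)(e^{-tL})\qquad(\omega\in L^1_\sharp(\G)).
\]
As $L^1_\sharp(\G)$ contains the entire elements, this says that $\F\mu_t=\tau_{i/4}(e^{-tL})$. The same formula gives weak$^*$ continuity, with $\mu_0$ the counit. The semigroup law holds because $\tau_{i/4}$ is multiplicative.
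\end{proof}

\section{The Haagerup property via cocycles and convolution semigroups}\label{sec:main}

We can now prove Theorem A. For the implications starting from (i) we add up positive definite elements, as in \cite{AW,DFSW,SV1}. The additional task is to choose them so that the resulting domain is admissible.

\begin{thm}\label{main}
Conditions \textup{(i)--(iv)} of Theorem A are equivalent. When they hold, the cocycle can be chosen to be closed and to satisfy
\[
(1+b^*b)^{-1}\in C_0(\G),\qquad \hJ b^*b\hJ=b^*b,\qquad \|bP^{it}\xi\|^2\leq2(1+t^2)\|b\xi\|^2\quad(\xi\in\D,\ t\in\br).
\]
\end{thm}
\begin{proof}
(ii)$\Longrightarrow$(i): This is \cite[Proposition 5.11]{DFSW}.

(iv)$\Longrightarrow$(iii): This is Theorem \ref{negtype}.

(iii)$\Longrightarrow$(i): Let $L$ be proper and of negative type, and let $(\mu_t)$ be given by Theorem \ref{schoenberg}. With $g(s)=\pi^{-1/2}e^{-s^2}$, put
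\[
y_t=\int_\br g(s)\tau_s(\F\mu_t)\,ds=\int_\br g(s-i/4)\,\tau_s(e^{-tL})\,ds\qquad(t>0).
\]
The first expression shows that $y_t=\F\nu_t$ for a contractive positive functional $\nu_t$. Since $e^{-tL}\in(1+L)^{-1}M\subseteq\mc R$, the second expression and Lemma \ref{ideal} show that $y_t\in C_0(\G)$. As $t\to0$ we have $y_t\to1$ $\sigma$-weakly. So $\nu_t$ tends weak$^*$ to the counit, and $\|\nu_t\|\to1$. For large $n$, the representations of $\G$ given by the GNS construction for the states $\nu_{1/n}/\|\nu_{1/n}\|$ are mixing, by \cite[Lemma 3.3]{DFSW}. Their direct sum is mixing, and has almost invariant vectors by \cite[Proposition 2.7]{DFSW}.

Now assume (i). By \cite[Proposition 5.12]{DFSW} and separability, $C_0(\G)$ has a sequential approximate identity of $R$-invariant normalised positive definite elements. Replace each of its terms $a$ by $\pi^{-1}\int\tau_s(a)(1+s^2)^{-1}\,ds$. By dominated convergence the new sequence has the same properties. Since $1+s^2\leq2(1+t^2)(1+(s-t)^2)$, its terms also satisfy
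\begin{equation}\label{peetre}
\tau_t(2-a-a^*)\leq2(1+t^2)(2-a-a^*)\qquad(t\in\br).
\end{equation}

We select terms $a_1,a_2,\dots$ of this sequence inductively. Write
\[
\Lambda_n=\sum_{p=1}^n(1-a_p),\qquad Y_n=2-a_n-a_n^*,\qquad r_n=(1+Y_1+\dots+Y_n)^{-1},
\]
with $\Lambda_0=0$ and $r_0=1$. Fix a strictly positive $k\in C_0(\G)$ and a dense sequence $(\Theta_j)$ in $\sH\ot\sH$. Given $a_1,\dots,a_n$, choose $a_{n+1}$ so that
\begin{enumerate}
\item[(a)] $\|(1-a_{n+1})y\|\leq2^{-n}$ and $\|(1-a_{n+1}^*)y\|\leq2^{-n}$ for all $y$ in the compact set
\[
\{r_nk\}\cup\{e^{-s\Lambda_n}k,\ e^{-s\Lambda_n^*}k:0\leq s\leq n\}\subseteq C_0(\G);
\]
\item[(b)] $((Y_{n+1}\ot1+1\ot Y_{n+1})\Xi|\Xi)\leq2^{-n}$ for all $\Xi=\Delta(r_p)\Theta_j$ with $0\leq p\leq n$ and $j\leq n$.
\end{enumerate}

(i)$\Longrightarrow$(iv): Write $a_n=(\id\ot\omega_{\zeta_n,\zeta_n})(U_n)$ for a representation $U_n$ on $\sK_n$ and a unit vector $\zeta_n$. Put $b_n\xi=U_n(\xi\ot\zeta_n)-\xi\ot\zeta_n$. The bounded operator $b_n$ satisfies \eqref{coc} for $U_n$, and $b_n^*b_n=Y_n$. In particular
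\begin{equation}\label{subadd}
\Delta(Y_n)\leq2(Y_n\ot1+1\ot Y_n).
\end{equation}
Let $U=\bigoplus_nU_n$, and define a closed operator $b\xi=(b_n\xi)_n$ on $\D=\{\xi:\sum_n\|b_n\xi\|^2<\infty\}$. Let
\[
\mc V=\Big\{\Xi\in\sH\ot\sH:\sum_n((Y_n\ot1+1\ot Y_n)\Xi|\Xi)<\infty\Big\}.
\]
By (b), $\mc V$ contains every $\Delta(r_p)\Theta_j$, and in particular every $\Theta_j$. The slices of these vectors lie in $\D$, so $\D$ is dense. Put $X=b^*b$, $\ell=(1+X)^{1/2}$ and $r=(1+X)^{-1}$. These operators are affiliated with $M$, and $\D=\Dom\ell$. By monotone convergence of forms, $r_n$ decreases strongly to $r$.

The identities $\hJ Y_n\hJ=Y_n$ and the inequality \eqref{peetre} give the last two properties in the statement, and hence (D1). We turn to (D2). The space $\mc V$ is the domain of $(X\ot1+1\ot X)^{1/2}$, so $\D\odot\D$ is dense in it for the graph norm. By \eqref{subadd}, $\mc V$ embeds continuously in $\D^{(2)}$. It remains to see that it is dense there. Fix $j$, and let $\Xi_p=\Delta(r_p)\Theta_j\in\mc V$ for $p\geq j$. By \eqref{subadd} and (b),
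\[
\|\Delta(\ell)\Xi_p\|^2=(\Delta(r_p)\Theta_j|\Theta_j)+\sum_{n>p}(\Delta(Y_n)\Xi_p|\Xi_p)\leq\|\Theta_j\|^2+4.
\]
So $(\Xi_p)$ is bounded in $\D^{(2)}$. It converges to $\Delta(r)\Theta_j$ in $\sH\ot\sH$, and therefore weakly in $\D^{(2)}$. The vectors $\Delta(r)\Theta_j$ are dense in $\D^{(2)}$, which proves (D2). Thus $b$ is a cocycle, with $\sK_0$ the algebraic direct sum of the spaces $\sK_n$.

We have $r\leq r_n\in(2n+1)^{-1}1+C_0(\G)$. Hence $\limsup_j\|(1-e_j)r\|^2\leq(2n+1)^{-1}$ for every $n$, and $b$ is proper. Moreover $\|(r_n-r_{n+1})k\|=\|r_{n+1}Y_{n+1}r_nk\|\leq2^{1-n}$ by (a). So $r_n\to r$ strictly, and $r\in C_0(\G)$ by Lemma \ref{ideal}(3).

(i)$\Longrightarrow$(ii): The exponential series shows that $e^{-t(\Lambda_N-\Lambda_n)}$ is normalised positive definite, and so contractive, whenever $N\geq n\geq0$ and $t\geq0$. We have
\[
e^{-t\Lambda_n}-e^{-t\Lambda_{n+1}}=\int_0^te^{-(t-s)\Lambda_{n+1}}(1-a_{n+1})e^{-s\Lambda_n}\,ds,
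\]
and similarly with $\Lambda_n^*$, $\Lambda_{n+1}^*$ and $a_{n+1}^*$. By (a), $e^{-t\Lambda_n}$ therefore converges strictly, uniformly for bounded $t$, to a strictly continuous semigroup $(x_t)$. It follows that $x_t=\F\mu_t$ for a weak$^*$-continuous convolution semigroup of contractive positive functionals. The function $t\mapsto\|\mu_t\|$ is multiplicative and tends to $1$ at $0$. So the states $\mu_t/\|\mu_t\|$ satisfy (ii), provided that $x_t\in C_0(\G)$ for $t>0$.

To check this, fix $n$ and let $y=a_1+\dots+a_n\in C_0(\G)$. For $N>n$ we have $\Lambda_N+y=n+(\Lambda_N-\Lambda_n)$, so $\|e^{-s(\Lambda_N+y)}\|\leq e^{-sn}$. Also
\[
e^{-t\Lambda_N}=e^{-t(\Lambda_N+y)}+\int_0^te^{-s\Lambda_N}\,y\,e^{-(t-s)(\Lambda_N+y)}\,ds.
\]
Multiplying by $1-e_j$ and letting $N\to\infty$ gives
\[
\|(1-e_j)x_t\|\leq e^{-tn}+\int_0^t\|(1-e_j)x_sy\|\,ds.
\]
The integral tends to $0$ as $j\to\infty$, and $n$ is arbitrary. Hence $x_t\in\mc R$, and $x_t\in C_0(\G)$ by Lemma \ref{ideal}(3).
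\end{proof}

A symmetric generating functional in the sense of \cite{DFSW} is invariant under the antipode, and therefore under the scaling group. The same is true of the matrices $(c^\alpha)^*c^\alpha$ of a real cocycle, by the proof of \cite[Theorem 6.23]{DFSW}. In Theorem \ref{main} such invariance cannot be required.

\begin{exam}\label{azb}
Let $\G$ be Woronowicz's quantum $az+b$ group at a root of unity \cite{Wor01}. It has the Haagerup property by \cite[Example 5.4]{DFSW}. The algebra $C_0(\G)$ is the closed span of the products $g(\alpha)f(\beta)$, where $\alpha$ and $\beta\neq0$ are its normal generators, and $f,g$ vanish at infinity. The scaling group is given by $\tau_t(\alpha)=\alpha$ and $\tau_t(\beta)=e^{\kappa t}\beta$, for a real $\kappa\neq0$.

Let $p$ be the support projection of $\beta$. As $\kappa t\to+\infty$ we have $\tau_t(x)p\to0$ strongly for every $x\in C_0(\G)$, and hence whenever $x^*\in\mc R$. If $A$ were proper and invariant under the scaling group, we would get $(1+A)^{-1}p=0$, which is impossible.
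\end{exam}

\begin{rem}
The admissible domain is part of Definition \ref{cocycle}, and the proof of (iv)$\Rightarrow$(i) depends on it. The bound $\gamma<\pi$ makes \eqref{energy} converge, and the density in (D2) allows the passage to the limit in \eqref{finite}. We do not know whether the Haagerup property follows from a proper closed solution of \eqref{coc} for which no admissible domain is available.
\end{rem}

\section{The Haagerup property via the linking von Neumann algebra}\label{sec:link}

In this section $\G$ and $\G'$ are discrete, their duals are monoidally equivalent, and $\G'$ is unimodular. Index the irreducible representations $(u^\alpha_{ij})$ of $\hG$ and $(v^\alpha_{kl})$ of $\widehat{\G'}$ by the same set, and let $d_\alpha$ be the dimension of $v^\alpha$. Let $h'$ be the Haar state of $\widehat{\G'}$, which is a trace.

We recall the construction of Bichon, De Rijdt and Vaes \cite[Sections 2 and 3]{BRV}. There are a unital $*$-algebra $\mc B$ and rectangular unitary matrices $(x^\alpha_{kj})$ over $\mc B$ whose entries form a linear basis of $\mc B$. The formulas
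\[
\delta(x^\alpha_{kj})=\sum_ix^\alpha_{ki}\ot u^\alpha_{ij},\qquad
\delta'(x^\alpha_{kj})=\sum_lv^\alpha_{kl}\ot x^\alpha_{lj}
\]
define coactions. The functional $\phi$ with $\phi(1)=1$ which vanishes on the other basis elements is a faithful state, invariant under both coactions. The \emph{linking von Neumann algebra} $\mc M$ is generated by $\mc B$ in the GNS representation of $\phi$, whose cyclic vector we call $\Omega$. The state $\phi$ is faithful on $\mc M$, and the coactions extend to $\mc M$. Because $\G'$ is unimodular, the vectors
\[
e^\alpha_{kj}=d_\alpha^{1/2}x^\alpha_{kj}\Omega
\]
form an orthonormal basis, and the modular group $(\sigma_t)$ of $\phi$ acts on $x^\alpha_{kj}$ through the index $j$ alone. In particular $(\id\ot\sigma_t)\delta'=\delta'\sigma_t$.

As in \cite[Definition 6.3]{DFSW}, $(\mc M,\phi)$ has the \emph{Haagerup approximation property} if $\id_{\mc M}$ is a point $\sigma$-weak limit of normal, unital, completely positive, $\phi$-preserving maps which induce compact operators on $L^2(\mc M,\phi)$. By \cite[Proposition 6.2]{DFSW}, $\G$ has the Haagerup property exactly when there is a net of states $\mu$ on $\Pol(\hG)$ such that the matrices $\mu^\alpha=(\mu(u^\alpha_{ij}))$ satisfy $\|\mu^\alpha\|\to0$ as $\alpha\to\infty$ for each $\mu$, and $\mu^\alpha\to1$ along the net for each $\alpha$.

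The proof below follows the averaging method of Kraus and Ruan \cite{KR}, as applied in \cite{DFSW}. The difference is that we average over $\widehat{\G'}$, and obtain a state on $\Pol(\hG)$.

\begin{thm}\label{link}
The quantum group $\G$ has the Haagerup property if and only if $(\mc M,\phi)$ has the Haagerup approximation property.
\end{thm}
\begin{proof}
Let $\mu$ be a state on $\Pol(\hG)$, with GNS triple $(\rho,\sK,\zeta)$. By invariance of $\phi$, the formula
\[
Z(y\Omega\ot\eta)=(\id\ot\rho)(\delta(y))(\Omega\ot\eta)\qquad(y\in\mc B,\ \eta\in\sK)
\]
defines an isometry. It is onto, because $\delta(\mc B)(1\ot\Pol(\hG))$ spans $\mc B\odot\Pol(\hG)$. We have $Z(y\ot1)Z^*=(\id\ot\rho)\delta(y)$ for $y\in\mc B$. Slicing by $\omega_{\zeta,\zeta}$ shows that $(\id\ot\mu)\delta$ extends to a normal, unital, completely positive, $\phi$-preserving map on $\mc M$. The induced operator sends $e^\alpha_{kj}$ to $\sum_i\mu^\alpha_{ij}e^\alpha_{ki}$, so it equals $\bigoplus_\alpha1\ot\mu^\alpha$. This proves the forward implication.

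Conversely, let $\Phi$ be a normal, unital, completely positive, $\phi$-preserving map on $\mc M$ which induces a compact operator $T$. The subalgebra $\delta'(\mc M)$ of $L^\infty(\widehat{\G'})\,\overline\ot\,\mc M$ is invariant under $\id\ot\sigma_t$, the modular group of $h'\ot\phi$. By Takesaki's theorem there is a conditional expectation $\mathsf E$ onto $\delta'(\mc M)$ which preserves $h'\ot\phi$. Define a unital completely positive map on $\mc M$ by
\[
\Psi=(\delta')^{-1}\circ\mathsf E\circ(\id\ot\Phi)\circ\delta',
\]
and a linear functional $\mu$ on $\Pol(\hG)$ by
\begin{equation}\label{mu}
\mu(u^\alpha_{ij})=\sum_k\phi\big((x^\alpha_{ki})^*\Phi(x^\alpha_{kj})\big)=\frac1{d_\alpha}\sum_k(Te^\alpha_{kj}|e^\alpha_{ki}).
\end{equation}
The orthogonality relations for $h'$ give
\[
\phi\big((x^\beta_{li})^*\Psi(x^\alpha_{kj})\big)
=(h'\ot\phi)\big(\delta'(x^\beta_{li})^*\,(\id\ot\Phi)\delta'(x^\alpha_{kj})\big)
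=\frac{\delta_{\alpha\beta}\delta_{kl}}{d_\alpha}\,\mu(u^\alpha_{ij}).
\]
Hence $\Psi=(\id\ot\mu)\delta$ on $\mc B$.

We claim that $\mu$ is a state. Unitarity gives $1\ot u^\alpha_{ij}=\sum_k((x^\alpha_{ki})^*\ot1)\delta(x^\alpha_{kj})$. So for each $z\in\Pol(\hG)$ we can write $1\ot z$ as a finite sum $\sum_r(q_r\ot1)\delta(p_r)$ with $p_r,q_r\in\mc B$. Applying $\id\ot\mu$ to $1\ot zz^*$, we obtain
\[
\mu(zz^*)1=\sum_{r,s}q_r\Psi(p_rp_s^*)q_s^*\geq0.
\]
Since $\mu(1)=1$, the claim follows.

By \eqref{mu}, $\mu^\alpha$ is an average of compressions of $T$ to subspaces of $\operatorname{span}_{k,j}\{e^\alpha_{kj}\}$. These spaces are mutually orthogonal and $T$ is compact, so $\|\mu^\alpha\|\to0$ as $\alpha\to\infty$. If $\Phi$ runs through a net converging to $\id_{\mc M}$, then \eqref{mu} also shows that $\mu^\alpha\to1$ for each $\alpha$. Thus $\G$ has the Haagerup property.
\end{proof}

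\begin{exam}
Let $F$ be a non-unitary matrix with $F\overline F=1$ for which $N=\operatorname{Tr}(F^*F)$ is an integer. Then $O_F^+$ is not of Kac type, but it is monoidally equivalent to $O_N^+$ by \cite{BRV}. Theorem \ref{link} applies to its dual, and to the direct product of this dual with any unimodular discrete quantum group. It does not apply to every discrete quantum group, since its hypothesis forces all quantum dimensions to be integers.
\end{exam}

\end{document}
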